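# Exact regular eigenstates of strongly coupled 4D standard maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two coupled standard maps we prove that, at almost every kick strength and coupling with an elliptic-elliptic origin, a positive fraction of the exact eigenstates lies entirely on single invariant tori. The coupling need not be weak. Near the fixed point these states account for the Weyl count up to a relative error smaller than any power of the island size. Their Husimi functions are explicit Gaussian tubes. On a 3D phase-space slice they converge to the distribution of the classical orbit points.

## I. Introduction

Symplectic maps in four dimensions are the simplest systems in which regular tori do not confine chaotic motion. The semiclassical eigenfunction hypothesis [2] nevertheless predicts that almost every eigenstate belongs either to a torus or to a chaotic region. Richter, Lange, Bäcker and Ketzmerick [1] tested this for two coupled standard maps by displaying Husimi functions and orbits in a common 3D slice. Their evidence is visual, for selected states at one value of Planck's constant. Tunneling and transport in four dimensions have since been studied in detail [3].

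Tori are known to support quasimodes [4], but a quasimode need not be close to an eigenstate [5]. Its level may be nearly degenerate with levels of the chaotic sea, and islands can be flooded in this way [6]. For a map this is especially hard to exclude, because all levels share one circle of eigenphases.

Rigorous results cover specially designed maps with sharply divided phase space [7], equidistribution within an ergodic component [8], and mushroom billiards [9]. For periodic potentials at high energy, where tori fill nearly the whole energy shell, Asch and Knauf [10] obtained concentration of most Bloch states near tori. The closest work is that of Gomes and Hassell [11]. For near-integrable systems and almost every perturbation parameter, they show that almost every KAM torus carries *some* positive mass of eigenfunctions along a *subsequence* of values of $\hbar$. A higher-dimensional version is given in [12].

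The aim of this paper is to prove *full* concentration on single tori, for *all* small $\hbar$, in the three-parameter model of [1]. The island may occupy a tiny part of phase space, and nothing is assumed about the dynamics outside it. Following Hassell [13] and Refs. [9,11], we use level velocities. Two further arguments take us from partial to full concentration. First, a convexity argument shows that nearly degenerate states have equal velocities at almost all parameters. Second, the velocity is extremal at the fixed point. A state degenerate with a torus state must therefore live largely in the gaps between nearby tori, which have room for very few states.

Section II describes the classical island. Section III states and proves the theorem, and Sec. IV gives a summary and outlook. The Appendix treats the parameters used in [1] and shows that exceptional parameters exist.

## II. Classical structure of the central island

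### A. Coupled standard maps

Let $z=(x,y)=2\pi(q,p)\in\mathbb T^4$ and $K=(K_1,K_2,K_3)$, where $K_3=\xi_{12}$ is the coupling. With $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$, the map $\Phi$ of [1] is

$$x'=x+y,\qquad y'=y-\nabla V(x'),\qquad V=\sum_{a=1}^3K_a\cos(e_a\cdot x).$$

We put $A_a=1-\cos(e_a\cdot x)$.

Call $K$ *elliptic* if $\Omega=\nabla^2V(0)$ has eigenvalues $4\sin^2(\omega_j/2)$ with $0<\omega_j<\pi$. Let $u_1,u_2$ be orthonormal eigenvectors. In action-angle variables of the linearized map,

$$u_j\cdot x=(2\tilde I_j)^{1/2}\cos\theta_j,\qquad \tilde I_j=I_j/\sin\omega_j .$$

As $V$ is even, the quadratic term of the Birkhoff normal form is the angle average of the quartic part of $V$:

$$F_0(I)=\omega\cdot I+\tfrac1{16}\big(\beta_{11}\tilde I_1^2+4\beta_{12}\tilde I_1\tilde I_2+\beta_{22}\tilde I_2^2\big)+O(|I|^3),$$

$$\beta_{ij}=\sum_aK_a(e_a\cdot u_i)^2(e_a\cdot u_j)^2 .$$

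An elliptic $K$ is *nondegenerate* if $\beta_{11}\beta_{22}\ne4\beta_{12}^2$ and, for some $\gamma,\tau>0$,

$$|e^{ik\cdot\omega}-1|\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\mathbb Z^2\setminus\{0\}.\tag{1}$$

The degenerate elliptic parameters have Hausdorff dimension at most two. To see this, remove the line $\omega_1=\omega_2$. The remaining domain is connected, and $\omega_1,\omega_2$ and the direction of $u_1$ are local coordinates on it. The vectors $\omega$ violating (1) have dimension one [14]. The function $\beta_{11}\beta_{22}-4\beta_{12}^2$ is analytic and equals $K_1K_2\neq0$ at $K_3=0$.

### B. Tori around the fixed point

On $\mathbb R^4$ let $I_j=(x_j^2+y_j^2)/2$, with conjugate angles $\theta_j$. Write $|I|=I_1+I_2$, $\Delta_R=\{I_j\ge0,\ |I|\le R\}$, and $\bar a(I)$ for the angle average of $a$. Let $\Phi_F(\theta,I)=(\theta+\nabla F(I),I)$. A function is *flat* on a set if it vanishes there with all its derivatives.

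We use the KAM theorem for maps in its smooth form [15].

*There are constants $s_0,a_0$ with the following property. Let $F^0$ be a polynomial whose gradient is a diffeomorphism near a closed disc $D$. Let $\gamma$ be small, and let $F^1\in C^\infty(\mathbb T^2\times D)$ satisfy $\|F^1\|_{C^{s_0}}\le\gamma^{a_0}$. Then there are smooth functions $F,S$ with $\|S\|_{C^2}\le\gamma$ and a compact $E'\subset D$ with $\operatorname{area}(D\setminus E')=O(\gamma)$. On $\mathbb T^2\times E'$, the map generated by $\theta\cdot I+S$ conjugates the map generated by $\theta\cdot I+F^0+F^1$ to $\Phi_F$. On $E'$, $\nabla F$ satisfies (1) with common constants.*

**Lemma 1.** Let $K$ be nondegenerate and $\kappa\ge1$. For all small $R$ there are a compactly supported Hamiltonian diffeomorphism $\chi$ of $\mathbb R^4$, a smooth $F$, and a compact set $E\subset\Delta_R$ containing $0$, with these properties.

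(a) $\chi^{-1}\Phi\chi-\Phi_F$ is flat on $\Lambda=\{z:I(z)\in E\}$, and $\nabla F$ satisfies (1) on $E$ with common constants.

(b) $\operatorname{area}(\Delta_R\setminus E)\le R^{\kappa+3}$, and $E\setminus\{0\}$ has positive distance from the axes.

(c) The actions $J=I\circ\chi^{-1}$ satisfy $|J(z)|\asymp|z|^2$. The averages $\alpha_a=\overline{A_a\circ\chi}$ satisfy $\alpha(0)=0$ and $|\alpha(I)-\alpha(I')|\asymp|I-I'|$ on $\Delta_R$. The constants in (c) do not depend on $R$.

*Proof.* Birkhoff normalization and Borel summation give a compactly supported Hamiltonian diffeomorphism $\chi_0$, fixing the origin, for which $\chi_0^{-1}\Phi\chi_0-\Phi_{F_0}$ is flat at $0$.

Put $\sigma=R^{\kappa+3}$, $\gamma=\sigma^6$ and $D_R=\Delta_R\cap\{I_1,I_2\ge\sigma\}$. Let $F^0$ be a Taylor polynomial of $F_0$, and let $D$ be a small fixed disc about $0$. Near $\mathbb T^2\times D_R$, the exact symplectic map $\chi_0^{-1}\Phi\chi_0$ is generated by $\theta\cdot I+F^0+F^1$. Cut off $F^1$ at distance $\sigma/2$ from $D_R$. All derivatives of the coordinates and of the cutoff cost only powers of $R$. Hence $\|F^1\|_{C^{s_0}}\le\gamma^{a_0}$ if the degree of $F^0$ is large enough, and the KAM theorem applies.

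Cutting off $S$ in the same way gives a Hamiltonian diffeomorphism $\chi_1$. It is the identity near the axes and is $O(\sigma^4)$-close to the identity in $C^1(\theta,I)$. Set $\chi=\chi_0\chi_1$, and change $F$ near $0$ to agree with $F_0$. Let $E$ consist of $0$ and the support of Lebesgue measure on $E'\cap D_R$. A smooth function vanishing on a set is flat at its density points, and hence on their closure. This proves (a) and (b).

The first claim in (c) holds for $\chi_0$ and survives the small change $\chi_1$. Next,

$$\overline{A_a\circ\chi_0}=\tfrac12\sum_j(e_a\cdot u_j)^2\tilde I_j+O(|I|^2)$$

is smooth in $I$, and $\chi_1$ changes it by $O(\sigma^2)$ in $C^1$. The linear part has rank two, because the matrices $e_ae_a^T$ span all symmetric matrices. ∎

We call $\mathcal I_r=\{|J|\le r\}$ the island of size $r$.

## III. Structure of the eigenstates

### A. Quantized map and main result

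For even $N$ and $\hbar=2\pi/N$, the quantum map of [1] is

$$U_N(K)=e^{-iV(\hat x)/\hbar}\,e^{-i\hat y^2/2\hbar}\quad\text{on }\mathbb C^{N^2}.$$

The Husimi function is $\mathsf H_\psi(z)=(2\pi\hbar)^{-2}|\langle z|\psi\rangle|^2$, with periodized coherent states $|z\rangle$. For $m\in\mathbb N_0^2$ put $I_m=\hbar(m_1+\frac12,m_2+\frac12)$. The Weyl count of $\mathcal I_r$ is $n_r=r^2/(2\hbar^2)$. We write $v_m$ for the torus quasimodes constructed in Sec. III B, with $R$ a fixed multiple of $r$.

**Theorem.** Consider either of the following cases.

- **(A)** $U=U_N(K)$, where $K$ is elliptic and lies outside a certain set of Hausdorff dimension at most two.
- **(B)** $U=U_N(K+\hbar^\mu K')$, where $K$ is *any* nondegenerate parameter, $\mu\ge2$ is any integer, and $K'\in\mathbb R^3$ lies outside a null set.

Fix $\kappa\ge1$ and $0<\delta<1$. For every sufficiently small $r$ and all sufficiently large even $N$, there is a set $\mathcal R_N$ of labels $m$, with $|I_m|\le r$, such that:

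1. Each $m\in\mathcal R_N$ has its own simple eigenvalue of $U$, separated from the rest of the spectrum by a fixed power of $\hbar$. The normalized eigenvector is $\psi_m=v_m+O(\hbar^\infty)$.

2. $\mathcal R_N$ contains *every* $m$ with $m_1+m_2\le N^{1-\delta}$. It also contains at least $(1-r^\kappa)n_r$ labels for which $I_m$ is within $\hbar$ of the actions of a KAM torus $\mathcal T_m$.

3. For the latter labels let $d=\operatorname{dist}(z,\mathcal T_m)$ and $G_{ij}=\nabla J_i\cdot\nabla J_j$. Then
$$\mathsf H_{\psi_m}(z)=\frac{e^{-d^2/\hbar}+O(\hbar^{1/4})}{4\pi^3\hbar\sqrt{\det G(z)}}\quad\text{for }d\le\hbar^{9/20},\tag{2}$$
and $\mathsf H_{\psi_m}(z)=O(\hbar^\infty)$ elsewhere.

4. All other states of an orthonormal eigenbasis together have Husimi mass at most $r^\kappa n_r$ in $\mathcal I_r$.

The estimates are uniform in $m$ and $z$. In case (B) the classical limit is exactly the map with parameter $K$. Appendix 1 shows that this case includes the map studied in [1].

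### B. Torus states

We first work on $L^2(\mathbb R^2)$, where $\hbar$ is continuous and $\tilde U$ denotes the operator given by the same formula as $U$. Weyl quantization is written $a\mapsto\hat a$, for symbols with polynomially bounded derivatives. We use the standard calculus [16]. In particular, by Egorov's theorem, conjugation with a propagator sends $a$ to its composition with the classical map, plus a series starting at $\hbar^2$ whose terms are differential expressions in $a$.

Let $|m\rangle$ be the oscillator states, so that $\hat I|m\rangle=I_m|m\rangle$. For bounded $I_m$ and any $\epsilon>0$,

$$\langle m|\hat a|m\rangle=\bar a(I_m)+\hbar a_1(I_m)+O(\hbar^2)\quad\text{with }a_1\text{ smooth},\tag{3}$$

$$\hat a|m\rangle=O(\hbar^\infty)\quad\text{if $a$ is flat on $\Lambda$ and }\operatorname{dist}(I_m,E)\le\hbar^\epsilon.\tag{4}$$

To see this, pass to the anti-Wick symbol $\sum_l(-\hbar\nabla^2/4)^la/l!$. Under the Husimi density of $|m\rangle$, the angles are uniform and the $I_j/\hbar$ are independent Gamma variables of shape $m_j+1$. Taylor expansion about $I_m$ gives (3). The $l$-th absolute moment of $I-I_m$ is $O(\hbar^{l/2})$. Applying this to the symbol of $\hat a^*\hat a$, whose terms are all flat, gives (4).

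The next lemma is a version for maps of the quantum normal form of Colin de Verdière and Popov [4].

**Lemma 2.** There is a unitary $W$ quantizing $\chi$ such that, for each $\epsilon>0$ and $\operatorname{dist}(I_m,E)\le\hbar^\epsilon$,

$$\tilde UW|m\rangle=\lambda_mW|m\rangle+O(\hbar^\infty),\qquad|\lambda_m|=1.$$

*Proof.* Let $W_0$ be the propagator of the Hamiltonian generating $\chi$. We seek $W=W_0e^{-i\hat g}$, with $g\sim\sum_{n\ge2}\hbar^{n-1}g_n$ real and compactly supported. Put $Y=W^*\tilde UW$. We choose the $g_n$ so that every term in the symbol of $Y^*\hat I_jY-\hat I_j$ is flat on $\Lambda$.

The terms of order $\hbar^0$ and $\hbar^1$ are flat by Lemma 1(a) and Egorov's theorem. In case (B) the additional kick contributes only from order $\hbar^\mu$ on. Suppose that all terms below order $n\ge2$ are flat, and let $b_j$ be the term of order $n$. Let $b_k=(b_{1,k},b_{2,k})$ be the Fourier components in the angles, which are smooth functions on $\mathbb R^4$.

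The two operators $Y^*\hat I_jY$ commute. Hence $\partial_{\theta_1}b_2-\partial_{\theta_2}b_1$ is flat, and so is $k_1b_{2,k}-k_2b_{1,k}$.

The averages $\bar b_j$ are flat too. Indeed, $X=Y^*\hat I_jY-I_{m,j}$ has spectrum in $\hbar\mathbb Z$, so $|X|\le X^2/\hbar$. By (4), $X|m\rangle=O(\hbar^n)$ when $\operatorname{dist}(I_m,E)\le\hbar^\epsilon$. Therefore (3) gives

$$\hbar^n\,\bar b_j(I_m)=O(\hbar^{2n-1})+O(\hbar^{n+1}),\qquad\text{so}\quad\bar b_j(I_m)=O(\hbar).$$

For $I$ at small distance $d$ from $E$, choose $\hbar=(2d)^{1/\epsilon}$ and the nearest $I_m$. This gives $\bar b_j(I)=O(d^{1/\epsilon})$ for every $\epsilon\in(0,1)$, which implies flatness.

Adding $\hbar^{n-1}g_n$ to $g$ leaves the lower orders unchanged. Up to flat terms it changes $b_j$ by $\partial_{\theta_j}(g_n\circ\Phi_F-g_n)$. Let $\zeta$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. With the constants $\gamma,\tau$ of Lemma 1(a), set

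$$g_n=\sum_{k\ne0}\frac{i\,k\cdot b_k}{k_1^2+k_2^2}\;\frac{\zeta\big(|k|^\tau|e^{ik\cdot\nabla F}-1|/\gamma\big)}{e^{ik\cdot\nabla F}-1},$$

cut off outside a neighborhood of $\Lambda$. The series converges in $C^\infty$, since $b_k$ decays rapidly and the derivatives of the last factor grow polynomially in $k$. Each cutoff $\zeta$ equals one near $\Lambda$. Thus the new term of order $n$ is flat, and Borel summation completes the construction.

Now (4) gives $(\hat I-I_m)Y|m\rangle=O(\hbar^\infty)$. The joint spectrum of $\hat I$ is simple with spacing $\hbar$, so $Y|m\rangle=\lambda_m|m\rangle+O(\hbar^\infty)$. ∎

To pass to the torus, let

$$(\Pi u)(n)=\hbar\sum_{l\in\mathbb Z^2}u(\hbar n+2\pi l).$$

Poisson summation shows that, for even $N$, $\Pi\tilde U=U\Pi$ and $\Pi^*\Pi$ is the sum of the phase-space translations by $2\pi\mathbb Z^4$. Moreover, for Schwartz symbols, $\Pi\hat a\Pi^*$ is the torus quantization of the periodized symbol [17]. Define

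$$v_m=\Pi W|m\rangle,\qquad|I_m|\le R.$$

The states $W|m\rangle$ are microlocalized in a small ball, so the $v_m$ are orthonormal up to $O(\hbar^\infty)$. The error in Lemma 2 is polynomially bounded in every Schwartz seminorm. By interpolation it is $O(\hbar^\infty)$ in all of them, so it remains $O(\hbar^\infty)$ under $\Pi$.

Call a label with $|I_m|\le R$ *admissible* if $\operatorname{dist}(I_m,E\setminus\{0\})\le\hbar$ or $|I_m|\le\hbar^{\delta/2}$. For these labels $(U-\lambda_m)v_m=O(\hbar^\infty)$. The square of side $\hbar$ centered at a non-admissible $I_m$ misses $E\setminus\{0\}$. Lemma 1(b) therefore gives

$$\#\{\text{non-admissible labels}\}\le(R^{\kappa+3}+o(1))/\hbar^2.\tag{5}$$

Finally, Egorov's theorem and (3) give

$$\langle v_m,A_av_m\rangle=\alpha_a(I_m)+\hbar\tilde\alpha_a(I_m)+O(\hbar^2)\tag{6}$$

with $\tilde\alpha_a$ smooth. By Lemma 1(c), these vectors in $\mathbb R^3$ differ by at least a fixed multiple of $\hbar$ for distinct labels.

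### C. Level velocities

We have $\partial_{K_a}U=\frac i\hbar(A_a-1)U$, so the expectations of $A_a$ are rescaled level velocities. Say that $U$ has an *$\eta$-crossing in direction $a$* if there are unit vectors $u,w$ and a number $\lambda$ with $|\lambda|=1$ such that

$$\|(U-\lambda)u\|\le\eta,\qquad\|(U-\lambda)w\|\le\eta,\qquad|\langle u,A_au\rangle-\langle w,A_aw\rangle|\ge\hbar^2 .$$

**Lemma 3.** Let $\eta\le\hbar^2/8$ and let $N$ be large. On any unit segment parallel to the $K_a$ axis, the parameters with an $\eta$-crossing in direction $a$ are covered by $O(N^7)$ intervals of length $O(N\eta)$.

*Proof.* Put $t=K_a$ and $X(t)=U\otimes\bar U-1$, a normal matrix of size $N^4$. Then

$$\dot X=\tfrac i\hbar(A_a\otimes1-1\otimes A_a)(X+1),\qquad\|\dot X\|\le2/\hbar,\qquad\|\ddot X\|\le4/\hbar^2 .$$

The trace norm is $\|X\|_1=\max_{\|B\|\le1}\operatorname{Re}\operatorname{Tr}BX$. Hence

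$$f(t)=\|X(t)\|_1+2N^4t^2/\hbar^2$$

is convex. Its slope increases by $O(N^6)$ over an interval of length three.

At a crossing put $\Upsilon=u\otimes\bar w$. Then $\|X\Upsilon\|=\|X^*\Upsilon\|\le2\eta$ and

$$|\langle\Upsilon,\dot X\Upsilon\rangle|\ge(\hbar^2-4\eta)/\hbar\ge\hbar/2 .$$

Let $P$ project onto the orthogonal complement of $\Upsilon$, so that $\|X-PXP\|_1\le4\eta$. Deleting off-diagonal blocks does not increase the trace norm. Together with the triangle inequality this gives, for $s>0$,

$$\|X+s\dot X\|_1+\|X-s\dot X\|_1\ge2s|\langle\Upsilon,\dot X\Upsilon\rangle|+2\|PXP\|_1\ge s\hbar+2\|X\|_1-8\eta .$$

The Taylor remainders of $X(t\pm s)$ have total trace norm at most $4N^4s^2/\hbar^2$. This is exactly the second difference of the quadratic term in $f$. For $s=16\eta/\hbar$ we obtain

$$f(t+s)+f(t-s)-2f(t)\ge s\hbar/2 .$$

The slope of $f$ thus increases by at least $\hbar/2$ across $[t-s,t+s]$. At most $O(N^7)$ such intervals can be disjoint. A maximal disjoint family, with its lengths doubled, covers all crossings. ∎

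The lemma yields the following property in both cases of the theorem.

**(S)** *For some $M\geq3$ and all large $N$, $U$ has no $N^{-M}$-crossing in any direction.*

In case (B), fix a bounded set of $K'$. The crossings in it have measure $O(N^{8+\mu-M})$, by Lemma 3 and Fubini's theorem. Taking $M=\mu+10$, the Borel–Cantelli lemma gives (S) for almost every $K'$.

In case (A), put $\eta=N^{-M}$ and $\ell=\eta\hbar$. Moving $K$ by $\ell$ changes $U$ by $O(\eta)$. Apply Lemma 3, with $\eta$ enlarged by a constant factor, to axis-parallel lines on a grid of spacing $\ell$. The crossings in a unit cube are then covered by $O(N^9\ell^{-2})$ cubes of side $\ell$. Parameters with crossings for infinitely many $N$ therefore have dimension at most $2+10/(M+1)$. Since $M$ is arbitrary, (S) fails only on a set of dimension at most two. The exceptional set in (A) is the union of this set and the degenerate parameters.

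### D. From quasimodes to eigenstates

Put $A_0=A_1+A_2$ and $Q(z)=A_0(x)+A_0(x+y)$. The quantization of $Q$ is exactly $\hat Q=A_0+U^*A_0U$. On $\mathbb T^4$, $Q$ vanishes only at the origin, where it has a nondegenerate minimum. By Lemma 1(c), $|J|\le C_1Q$ on the unit cell, with $C_1$ independent of $R$.

**Lemma 4.** For every unit vector $w$ and $0<\rho\le R$,

$$1-\sum_{|I_m|\le\rho}|\langle v_m,w\rangle|^2\le\frac{3C_1\langle w,\hat Qw\rangle+O(\hbar)}{\rho}.$$

*Proof.* Write $p_m=|\langle v_m,w\rangle|^2$. For a fixed smooth $f$ vanishing beyond $R$,

$$\sum_mf(|I_m|)\,|v_m\rangle\langle v_m|=\Pi Wf(\hat I_1+\hat I_2)W^*\Pi^* .$$

By the functional calculus and Egorov's theorem, this is the torus quantization of $f(|J|)$ up to $O(\hbar)$.

Choose $0\le\phi\le1$, equal to one on $[0,R/2]$ and zero beyond $R$. Then $1-\phi(|J|)\le2C_1Q/R$ and $|J|\phi(|J|)\le C_1Q$. The sharp Gårding inequality gives

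$$1-\sum_m\phi(|I_m|)p_m\le\frac{2C_1}{R}\langle w,\hat Qw\rangle+O(\hbar),$$

$$\sum_m|I_m|\,\phi(|I_m|)p_m\le C_1\langle w,\hat Qw\rangle+O(\hbar).$$

Now use $\mathbf 1_{s\le\rho}\ge\phi(s)(1-s/\rho)$. ∎

*Proof of statements 1 and 2.* Assume (S) and put $\eta=N^{-M}$. For admissible $m$, let $P_m$ be the spectral projector of $U$ onto the eigenvalues within $\eta/2$ of $\lambda_m$. Then $P_mv_m=v_m+O(\hbar^\infty)$.

These projectors are mutually orthogonal. Otherwise two normalized states $v_m,v_{m'}$ would be $\eta$-quasimodes for a common eigenvalue. By (6) they would form a crossing, contrary to (S).

If $P_m$ has rank one, statement 1 holds for $m$. Call $m$ *shared* if the rank is larger, and in that case choose a unit vector $w_m\in\operatorname{ran}P_m$ orthogonal to $v_m$. The $w_m$ are orthonormal, and

$$\langle v_{m'},w_m\rangle=O(\hbar^\infty)\quad\text{for every admissible }m'.\tag{7}$$

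By (S), the expectations of $A_0$ in $w_m$ and $v_m$ agree to $O(\hbar^2)$. Also $Uw_m=\lambda_mw_m+O(\eta)$. Equation (6) and Lemma 1(c) then give

$$3C_1\langle w_m,\hat Qw_m\rangle\le C_0|I_m|+O(\hbar),$$

with $C_0\geq1$ independent of $R$.

Let $\hbar^{\delta/2}\le\rho\le R$ and $|I_m|\le\rho/(3C_0)$. By Lemma 4 and (7), $w_m$ has weight at least $\frac23-o(1)$ on the *non-admissible* states $v_{m'}$ with $|I_{m'}|\le\rho$. Sum over $m$ and apply Bessel's inequality to each $v_{m'}$. This yields

$$\#\{m\text{ shared}:|I_m|\le\rho/(3C_0)\}\le2\,\#\{m'\text{ non-admissible}:|I_{m'}|\le\rho\}.\tag{8}$$

Set $R=3C_0r$, and let $\mathcal R_N$ consist of the admissible, unshared labels with $|I_m|\le r$.

For $\rho=\hbar^{\delta/2}$, the right side of (8) is zero. Thus $\mathcal R_N$ contains every $m$ with $m_1+m_2\le N^{1-\delta}$.

For $\rho=R$, combine (8) with (5). Only $o(N^2)$ labels have $|I_m|\le\hbar^{\delta/2}$. So all but $(3R^{\kappa+3}+o(1))/\hbar^2$ of the labels with $|I_m|\le r$ belong to $\mathcal R_N$ and lie within $\hbar$ of $E\setminus\{0\}$. For small $r$ this error is below $\frac12r^\kappa n_r$. ∎

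### E. Husimi functions on 3D slices

Gaussian profiles of Husimi functions are familiar for WKB states [18]. We derive the uniform estimate needed here.

*Proof of statements 3 and 4.* Put $\hat J=W\hat IW^*$, which has symbol $J+O(\hbar^2)$. For a coherent state on the plane,

$$\|(\hat J_j-J_j(z))^l|z\rangle\|=O\big(\hbar^{l/2}(1+|z|)^l\big)\quad\text{for all }l .$$

Hence $\langle z|W|m\rangle$ is $O(\hbar^\infty)$ for $d\ge\hbar^{9/20}$ and decays rapidly in $z$. This proves the outer estimate and allows us to ignore the periodization.

Inside the tube, the spectrum of $(\hat J-I_m)/\hbar$ being integral gives

$$|\langle z|W|m\rangle|^2=\int_{[-\pi,\pi]^2}\langle z|e^{i\vartheta\cdot(\hat J-I_m)/\hbar}|z\rangle\,\frac{d^2\vartheta}{(2\pi)^2}.$$

By Lemma 1(b), the flow of $\vartheta\cdot J$ moves $z$ by a distance $\asymp|\vartheta|$. A coherent state propagated for bounded time stays within $O(\sqrt\hbar)$ of its classical orbit, with rapidly decaying tails [16]. The region $|\vartheta|\ge\hbar^{9/20}$ therefore contributes $O(\hbar^\infty)$.

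For $\vartheta=\sqrt\hbar\,s$ with $|s|\le\hbar^{-1/20}$, replace $\hat J$ by its linearization at $z$. The linearized evolution shifts the coherent state by $O(\sqrt\hbar|s|)$. Duhamel's formula thus bounds the error by $O(\sqrt\hbar(1+|s|)^3)$. With $\Delta=J(z)-I_m$, the integrand becomes

$$\exp\big(is\cdot\Delta/\sqrt\hbar-s\cdot Gs/4\big).$$

Integration over $s$ gives

$$\mathsf H_{\psi_m}=\frac1{(2\pi)^2}\,\frac{e^{-\Delta\cdot G^{-1}\Delta/\hbar}+O(\hbar^{1/4})}{\pi\hbar\sqrt{\det G}}.\tag{9}$$

Since $\Delta\cdot G^{-1}\Delta=d^2+O(d^3+\hbar d+\hbar^2)$, Eq. (2) follows.

For statement 4, completeness shows that the total mass of all eigenstates in $\mathcal I_r$ is $(1+o(1))n_r$. By the count above and statement 3, the states $\psi_m$ contribute at least $(1-\frac12r^\kappa-o(1))n_r$ of it. ∎

We can now make the comparison of [1] exact. Let $\Gamma=\{y_2=y_2^*\}$, and suppose that along a sequence $N\to\infty$ the tori $\mathcal T_m$ converge to a torus $\mathcal T$ transverse to $\Gamma$. Then, for continuous $f$ and any orbit $z_t$ on $\mathcal T$,

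$$\lim_{N\to\infty}\int_\Gamma f\,\mathsf H_{\psi_m}\,d^2x\,dy_1=\lim_{\varepsilon\to0}\lim_{T\to\infty}\frac1{2\varepsilon T}\sum_{\substack{0\le t<T\\|y_2(t)-y_2^*|\le\varepsilon}}f(z_t).\tag{10}$$

Both sides equal $\int_{\mathcal T}f\,\delta(y_2-y_2^*)\,d^2\theta/(2\pi)^2$. On the right, this is equidistribution of the orbit on $\mathcal T$. On the left, use $d^4z=d^2\theta\,d^2J$. By transversality, $J$ and one angular parameter are coordinates on $\Gamma$ near $\Gamma\cap\mathcal T$. The main term of (9) is $(2\pi)^{-2}$ times a normalized Gaussian in $J$, and the error term contributes $O(\hbar^{3/20})$.

## IV. Summary and outlook

For almost every parameter with an elliptic origin, the regular part of the semiclassical eigenfunction hypothesis holds on the inner island of the coupled standard maps, up to a fraction $r^\kappa$ of its states. The ground state and every fixed excited state, such as the state $(4,6)$ displayed in [1], are exact eigenstates up to $O(\hbar^\infty)$. By Eq. (10), the Husimi function on a slice gives both the position and the density of the classical points.

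The theorem has three limits. It gives no explicit bounds for $r$ or $N$, so it does not certify the pictures at $N=500$. It does not show that the remaining states equidistribute in the chaotic sea. For one prescribed parameter, it requires the shift $\hbar^\mu K'$ of case (B).

Lemma 3 does not depend on the island, whereas Lemma 4 uses the extremal level velocity at the origin. Treating the period-7 islands of [1] would require a substitute for this property.

## Appendix: Special parameters

### 1. The map of Ref. [1]

We show that $K=(-\frac94,-3,1)$ is nondegenerate. Diagonalizing $\Omega$ gives

$$2\cos\omega_{1,2}=\frac{3\pm\sqrt{73}}8,\qquad\beta_{11},\beta_{22}=\frac{235}{584}\pm\frac{137}{8\sqrt{73}},\qquad\beta_{12}=-\frac{75}{73}.$$

Thus $\beta_{11}\beta_{22}<0$, and the twist condition holds.

The numbers $2\cos\omega_j$ are the roots of the irreducible polynomial $4X^2-3X-4$. Its roots have 2-adic absolute values $4$ and $1/4$. For each $j$ there is therefore a 2-adic embedding in which $e^{i\omega_j}$ has absolute value $4^{\pm1}$, while the other multiplier has absolute value $1$. Hence $e^{ik\cdot\omega}=1$ forces $k=0$. For multiplicatively independent algebraic numbers, Baker's theorem [19] gives $|e^{ik\cdot\omega}-1|\ge\gamma|k|^{-\tau}$, which is (1).

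### 2. Exceptional parameters exist

Case (A) cannot be extended to all nondegenerate $K$. Start from the parameter above and rotate $\Omega$ slightly. This gives a closed arc of nondegenerate parameters with constant $\omega$, parametrized by $K_3$. Along it $V(0)=-\operatorname{tr}\Omega-K_3$, so $\dot V(0)=-1$, whereas $\operatorname{Tr}\dot V=0$.

Let $\phi_K$ be the normalized periodized Gaussian ground state of the linearized map. Up to a phase it equals $v_0+O(\sqrt\hbar)$. Fix a small $c>0$. Let $Z_N$ be the closed subset of the arc on which $U_N$ has a simple eigenvalue, isolated by at least $e^{-N}$, whose eigenvector $\psi$ satisfies $|\langle\psi,\phi_K\rangle|\ge1-c$. Statements 1 and 2 imply $K\in Z_N$ for all large $N$.

On an interval contained in $Z_N$, the state $\psi$ is unique and continuous up to a phase, and its eigenphase $\varphi$ meets no other. The sum of all differences $\varphi_j-\varphi\in[0,2\pi)$ is then continuous and lies in $[0,2\pi N^2)$. For large $N$ its derivative is

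$$N^2\langle\psi,\dot V\psi\rangle/\hbar\le-N^2/(2\hbar).$$

The interval therefore has length at most $4\pi\hbar$. Each set $\bigcap_{N\ge N_0}Z_N$ is thus closed and nowhere dense. By Baire's theorem, on a residual subset of the arc the conclusion fails for infinitely many $N$, even for the ground state.
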